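\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[capitalize]{cleveref}
\usepackage{parskip}

\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\MFG}{\mathsf{M}_{\mathrm{FG}}}
\newcommand{\Ghat}{\widehat{\mathbf{G}}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Zt}{\widetilde{Z}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\KU}{KU}
\DeclareMathOperator{\TMF}{TMF}

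\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{nonexample}[equation]{Non-example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{warn}[equation]{Warning}
\Crefname{theoremalph}{Th.}{Ths.}
\Crefname{theorem}{Th.}{Ths.}
\Crefname{prop}{Pr.}{Prs.}
\Crefname{lemma}{Lm.}{Lms.}
\Crefname{cor}{Cor.}{Cors.}
\Crefname{mydef}{Df.}{Dfs.}
\Crefname{remark}{Rmk.}{Rmks.}
\Crefname{section}{\S}{\S\S}
\Crefname{subsection}{\S}{\S\S}

\begin{document}
\title{Affineness and positivity\\ in even periodic geometry}
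\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which regular even periodic spectral Deligne--Mumford stacks, flat over the moduli stack of formal groups, are $0$-affine. The answer is a criterion of Nakai--Moishezon type involving only the underlying classical stack and the line bundle $\omega$: stabilizers in characteristic zero must act faithfully on $\omega$, and $\omega$ or its inverse must be big on every integral closed substack. The criterion is sufficient without any regularity assumption. We deduce that the converse of the Mathew--Meier affineness theorem holds for proper regular stacks in mixed characteristic, where positivity amounts to the absence of complete curves of constant height, and that this converse fails for quasi-projective surfaces at every chromatic height.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

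Consider a nonconnective spectral Deligne--Mumford stack $\X=(X,\O)$, so a classical stack $X$ together with a sheaf $\O$ of $\E_\infty$ rings on its \'etale site. One calls $\X$ \emph{$0$-affine} if the functor
\[\Gamma\colon \QCoh(\X)\longrightarrow \Mod_{\Gamma(\O)}\]
is an equivalence. When this holds, a question about modules over one complicated ring becomes a local question about modules over many simple rings. Much of what is known about $\TMF$-modules was found in this way.

The stacks that occur in chromatic homotopy theory are \emph{even periodic}. The homotopy sheaves of $\O$ are the powers of a line bundle $\omega=\pi_2\O$, and $X$ carries a flat map to the classical moduli stack $\MFG$ of formal groups.\footnote{Our finiteness conventions are in \Cref{def:stack}. In particular, $X$ is always separated and of finite type over an excellent ring.} Mathew--Meier \cite{MM} proved that $\X$ is $0$-affine if $X\to\MFG$ is quasi-affine. Balderrama--Davies--Linskens \cite{BDL} extended this theorem well beyond Deligne--Mumford stacks, and found the reason behind it. By the Hopkins--Ravenel smash product theorem, formal groups of bounded height admit a \emph{locally descendable} cover $\Spec E$, and so $0$-affineness can be checked after base change to $E$.

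Both papers give sufficient conditions. The converse problem is not addressed in \cite{BDL}, and as far as we know it has remained open.

\begin{question}
Which even periodic stacks are $0$-affine? Can this be decided from classical data, and is quasi-affineness over $\MFG$ necessary?
\end{question}

\subsection{Main results}

We answer this question for regular stacks. Say that $\omega$ is \emph{big up to sign} on an integral stack $Z$ if every nonempty open substack of $Z$ contains the nonvanishing locus of a nonzero section of $\omega^k$, for some $k\in\Z$. On a projective variety, this means that $\omega$ or $\omega^{-1}$ is big.

\begin{theoremalph}[Criterion for $0$-affineness]\label{main:criterion}
Let $\X$ be an even periodic stack, and consider the following conditions.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For each geometric point $x$ of $X$ of characteristic zero, $\Aut(x)$ acts faithfully on $\omega_x$.
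\item The line bundle $\omega$ is big up to sign on each integral closed substack of $X$.
\end{enumerate}
If \textup{(i)} and \textup{(ii)} hold, then $\X$ is $0$-affine. If $X$ is regular, then the converse holds.
\end{theoremalph}

In particular, whether a regular even periodic stack is $0$-affine depends only on the pair $(X,\omega)$. It depends neither on the choice of $\O$ nor on the formal group. Condition (i) says nothing about characteristic $p$, although this is where stabilizers have infinite cohomological dimension. Those stabilizers turn out to be controlled by power operations.

For proper stacks, condition (ii) becomes a statement about heights, and the theorem of Mathew--Meier is optimal.

\begin{theoremalph}[The proper case]\label{main:proper}
Let $\X$ be a regular even periodic stack. Suppose that $X$ is proper over an excellent ring $\Lambda$ whose maximal ideals have positive residue characteristic, such as $\Z[1/N]$ or $\Z_p$. Then the following are equivalent.
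\begin{enumerate}
\item The stack $\X$ is $0$-affine.
\item The map $X\to\MFG$ is quasi-affine.
\item Condition \textup{(i)} holds, and the height of the formal group is nonconstant on every integral closed curve in every closed fibre of $X\to\Spec\Lambda$.
\end{enumerate}
\end{theoremalph}

Without properness, quasi-affineness is not necessary.

\begin{theoremalph}[Failure of the converse]\label{main:example}
Let $E$ be $\KU$ or a Lubin--Tate theory of any height. There is a $0$-affine even periodic stack whose underlying stack is a smooth quasi-projective surface over $\pi_0E$ and is not quasi-affine over $\MFG$.
\end{theoremalph}

The closest precedent for \Cref{main:criterion} lies in classical algebraic geometry. Ito--Olander \cite{IO} proved that the integer powers of a line bundle on a Noetherian scheme generate the derived category exactly when the analogue of (ii) holds. Both the condition and the comparison with the Nakai--Moishezon criterion are theirs. Their theorem does not apply to $\QCoh(\X)$, which is not the derived category of $X$. Moreover, closed substacks of $X$ need not lift to $\X$, so one cannot restrict to them, and sections of $\omega^k$ need not lift to $\Gamma(\O)$.

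We do not know whether (i) and (ii) are necessary when $X$ is singular; see \Cref{rmk:singular}.

\subsection{The shape of the proof}

The two directions of \Cref{main:criterion} use different tools.

\paragraph{Sufficiency.} We follow \cite{BDL} in passing to $\Y=\X\times\Spec E$. The cofreeness theorem of Burklund--Schlank--Yuan \cite{BSY} shows that (i) forces $\Y$ to be an algebraic space, so its descent spectral sequences have finitely many rows. Condition (ii) cuts $\Y$ into affine strata by sections which are defined only on successive closed subspaces. We realize powers of these sections as self maps of a sequence of finite $\O$-modules, much as one builds generalized Moore spectra from the periodicity theorem \cite{HS}. These modules show that $\O$ is a generator.

\paragraph{Necessity.} Given an integral closed substack $Z$, we cannot restrict a module to $Z$. We can, however, construct a homology theory at the generic point of $Z$, and one at each divisorial valuation. These need no cocycle condition, as they only meet at the generic point. If $\omega$ is not big up to sign on $Z$, there is a valuation whose homology theory is torsion-free on everything built from $\O$. It is not torsion-free on all of $\QCoh(\X)$, so $\O$ is not a compact generator.

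\subsection{Outline}

In \Cref{sec:stacks} we fix conventions and analyse conditions (i) and (ii) on the classical stack. Sufficiency is proved in \Cref{sec:sufficient} and necessity in \Cref{sec:necessary}. In \Cref{sec:converse} we prove \Cref{main:proper,main:example} and give examples.

\section{Even periodic stacks}\label{sec:stacks}

The purpose of this section is to put the two conditions of \Cref{main:criterion} into the forms in which they will be used.

\subsection{Definitions and local structure}

For a ring spectrum $R$ we write $R_0=\pi_0R$. We call an $\E_\infty$ ring \emph{even periodic} if its odd homotopy groups vanish and it is weakly $2$-periodic.

\begin{mydef}\label{def:stack}
An \emph{even periodic stack} is a nonconnective spectral Deligne--Mumford stack $\X=(X,\O)$ such that:
\begin{enumerate}
\item $X$ is a classical Deligne--Mumford stack, separated and of finite type over an excellent ring of finite Krull dimension;
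\item the sections of $\O$ on each affine \'etale chart form an even periodic $\E_\infty$ ring;
\item the map $X\to\MFG$ classifying the associated formal group $\Ghat$ is flat.
\end{enumerate}
We call $\X$ \emph{regular} if $X$ is regular.
\end{mydef}

These are the even periodic refinements of \cite{MM}, with mild finiteness assumptions. We have $\pi_{2k}\O=\omega^k$, where $\omega$ is the bundle of invariant differentials of $\Ghat$. On the locus in characteristic $p$ where the height is at least $h$, there is a section $v_h$ of $\omega^{p^h-1}$ which vanishes exactly where the height exceeds $h$. By flatness, $p,v_1,\dots,v_{h-1}$ is a regular sequence at each point of this locus. All heights are therefore at most $\dim X$.

By Morita theory \cite[Th.7.1.2.1]{HA}, a stack is $0$-affine if and only if $\Gamma$ is conservative and preserves colimits. In that case, every quasi-coherent sheaf is a filtered colimit of objects of the thick subcategory $\Thick(\O)$.

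We use the following standard facts.
\begin{enumerate}[label=(S\arabic*)]
\item The stack $X$ has a separated coarse space $\Xb$. \'Etale locally on $\Xb$, it has the form $[\Spec A/G]$ with $G$ finite \cite[Ths.11.1.2 \& 11.3.1]{Ols}. Each nonempty locally closed substack of $X$ has a nonempty open substack of this form \cite[Cor.6.1.1]{LMB}.
\item Each closed substack of $X$ admits a finite surjection from a scheme \cite[Th.16.6]{LMB}.
\item Let $x$ be a geometric point and $G=\Aut(x)$. There is a Landweber exact even periodic $\E_\infty$ ring $R$ with a $G$-action, and an affine map $\Spec R/G\to\X$. Here $R_0$ is the strict henselization of $X$ at $x$, and $G$ acts trivially on its residue field. To obtain this, lift the charts of (S1) to $\X$ and pass to the limit over \'etale neighbourhoods in $\Xb$.
\item If $R$ and $E$ are even periodic and $E$ is Landweber exact, then $R\otimes E$ is flat over $R$, and $\Spec\pi_0(R\otimes E)=\Spec R_0\times_{\MFG}\Spec E_0$ \cite[\S4.2.1]{BDL}.
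\end{enumerate}

\begin{lemma}\label{lm:affinepreimage}
Let $Y\to X$ be an affine map, where $Y$ is an algebraic space. The preimage in $Y$ of a locally closed substack of the form $[\Spec A/G]$ is affine, and the map $Y\to\Xb$ is affine.
\end{lemma}

\begin{proof}
The preimage has the form $[\Spec A'/G]$. The action is free because $Y$ is an algebraic space, so the preimage is $\Spec (A')^G$. The second claim follows from the same argument and (S1).
\end{proof}

\subsection{Stabilizers and power operations}

We first recall the input from \cite{BSY}. Let $E$ be the Lubin--Tate theory of a formal group of height $n$ over a perfect field $k$. Let $\mathbb{T}$ be Rezk's monad of power operations \cite{Rez}, so that $\pi_0$ of a $K(n)$-local $\E_\infty$ $E$-algebra is naturally a $\mathbb{T}$-algebra.

\begin{theorem}[{\cite[Th.3.4]{BSY}}]\label{th:cofree}
The ring $E_0$ is the cofree $\mathbb{T}$-algebra on $k$. That is, for each $\mathbb{T}$-algebra $B$, every $E_0$-algebra map $B\to k$ lifts uniquely to a $\mathbb{T}$-algebra map $B\to E_0$.
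\end{theorem}

The uniqueness in this theorem lets us move fixed points to characteristic zero.

\begin{prop}\label{pr:representable}
Condition \textup{(i)} holds if and only if $\Aut(x)$ acts faithfully on $\Ghat_x$ for every geometric point $x$ of $X$, of any characteristic.
\end{prop}

\begin{proof}
In characteristic zero, an automorphism of a formal group is determined by its effect on $\omega$. It therefore suffices to prove the following. Suppose $x\colon\Spec k\to X$ is a geometric point of characteristic $p$, and $1\neq g\in\Aut(x)$ acts trivially on $\Ghat_x$. Then there is a geometric point of characteristic zero with the same property.

Let $R$ be as in (S3). Let $E$ be the Lubin--Tate theory of $(k,\Ghat_x)$, of height $n$, and let $\m\subseteq E_0$ be the maximal ideal. Put $B'=\pi_0(R\otimes E)$. By (S4), $B'$ is flat over $E_0$. A geometric point of $\Spec B'$ is a triple $(z,e,\alpha)$, where $z$ is a point of $\Spec R_0$, $e$ is a point of $\Spec E_0$, and $\alpha$ is an isomorphism between their formal groups. The element $g$ acts on $B'$ through $R$. It fixes $(z,e,\alpha)$ if and only if it fixes $z$ and acts trivially on $\Ghat_z$. In particular, the point $x$, the closed point of $\Spec E_0$, and the identity of $\Ghat_x$ define a $g$-invariant $E_0$-algebra map $b\colon B'\to k$.

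By flatness, $B=\pi_0L_{K(n)}(R\otimes E)$ is the $\m$-adic completion of $B'$. Hence $b$ extends to a $g$-invariant map $B\to k$. Let $\tilde b\colon B\to E_0$ be its lift from \Cref{th:cofree}. As $g$ acts on $B$ by a $\mathbb{T}$-algebra automorphism, $\tilde b\circ g$ is another such lift, so $\tilde b\circ g=\tilde b$.

Composing $B'\to B\to E_0$ with an embedding of $E_0$ into an algebraically closed field gives a $g$-fixed point $(z,e,\alpha)$ of characteristic zero. So $g$ fixes $z$ and acts trivially on $\Ghat_z$. The map $[\Spec R_0/\Aut(x)]\to X$ is representable, so $g$ defines a nontrivial automorphism of the image of $z$ in $X$.
\end{proof}

\subsection{Big line bundles}

For a section $s$ of a line bundle on a stack $Z$, write $Z_s$ for its nonvanishing locus.

\begin{mydef}
Let $Z\subseteq X$ be an integral closed substack. We say that $\omega$ is \emph{big up to sign} on $Z$ if, for every nonempty open $V\subseteq Z$, there are $k\in\Z$ and $0\neq s\in\Gamma(Z,\omega^k)$ with $Z_s\subseteq V$.
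\end{mydef}

\begin{example}\label{ex:big}
It suffices to find one section $s$ for which $Z_s$ is a nonempty affine scheme. Indeed, given $V$, choose a nonzero function $a$ on $Z_s$ which vanishes outside $V$. For large $N$, the section $s^Na$ extends to $Z$ and vanishes outside $Z_s\cap V$.
\end{example}

The next lemma is the form of (ii) used in the proof of sufficiency.

\begin{lemma}\label{lm:strata}
Suppose that \textup{(ii)} holds. Then there are reduced closed substacks
\[X_{\mathrm{red}}=X_0\supseteq X_1\supseteq\dots\supseteq X_m=\varnothing\]
and sections $s_i\in\Gamma(X_i,\omega^{k_i})$ with the following properties. The zero set of $s_i$ is $X_{i+1}$, and $(X_i)_{s_i}$ is contained in an open substack of $X_i$ of the form $[\Spec A/G]$.
\end{lemma}

\begin{proof}
Suppose that $X_i\neq\varnothing$ has been constructed. Let $Z$ be an irreducible component of $X_i$, and let $Z'$ be the union of the other components, both with their reduced structure. By (S1), choose a nonempty open $V\subseteq Z\smallsetminus Z'$ of the form $[\Spec A/G]$. Choose $s\neq0$ on $Z$ with $Z_s\subseteq V$. A power of $s$ vanishes on the stack-theoretic intersection $Z\cap Z'$, so it glues with the zero section on $Z'$ to a section $s_i$ on $X_i$. Its zero set $X_{i+1}$ is strictly smaller than $X_i$. The process stops because $X$ is Noetherian.
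\end{proof}

For necessity, we will verify (ii) on a finite cover.

\begin{lemma}\label{lm:norm}
Let $Z\subseteq X$ be an integral closed substack, and let $\pi\colon\Zt\to Z$ be a finite surjection from a normal integral scheme. Suppose that for each point $y\in\Zt$ of codimension one, some integer power of $\pi^*\omega$ has a nonzero global section vanishing at $y$. Then $\omega$ is big up to sign on $Z$.
\end{lemma}

\begin{proof}
Let $V\subseteq Z$ be a nonempty open. After shrinking $V$, we may assume that $\pi$ is finite locally free over $V$, of rank $d\geq1$. Choose a nonempty affine open subscheme of $\pi^{-1}V$. As $\Zt$ is separated, the complement of this affine open has finitely many components, all of codimension one \cite[IV, Cor.21.12.7]{EGA}. Multiplying sections which vanish on these components, we obtain $0\neq\tilde s\in\Gamma(\Zt,\pi^*\omega^k)$ vanishing outside $\pi^{-1}V$.

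The norm $\nu=\Nm(\tilde s)\in\Gamma(V,\omega^{kd})$ is nonzero, as $\tilde s$ is invertible over a dense open of $Z$. We claim that $\nu^N$ extends to a section on $Z$ vanishing outside $V$, for all large $N$. This will prove the lemma.

Extensions are unique because $Z$ is reduced and $V$ is dense. We may therefore work on one of finitely many \'etale charts $\Spec A\to Z$ on which $\omega$ is trivial. Let $J\subseteq A$ define the complement of $V$. Let $B$ be the finite $A$-algebra corresponding to $\Zt$, with module generators $b_1,\dots,b_r$. Over $V$ we have
\[\Nm\Big(\sum a_ib_i\Big)=\sum_{|\alpha|=d}c_\alpha a^\alpha,\]
where the $c_\alpha$ are functions on the complement of the zero set of $J$. Viewing them in the total ring of fractions of $A$, we have $J^ec_\alpha\subseteq A$ for some $e$ and all $\alpha$. As $\tilde s$ lies in the radical of $JB$, we have $\tilde s^N\in J^{e+1}B$ for large $N$. Hence $\nu^N=\Nm(\tilde s^N)\in J$.
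\end{proof}

\section{From positivity to affineness}\label{sec:sufficient}

In this section we show that (i) and (ii) imply $0$-affineness. Regularity plays no role here.

\subsection{Descent along a locally descendable cover}

The following integral form of the smash product theorem is the input from chromatic homotopy theory. One may take $E$ to be a product, over all primes, of Lubin--Tate theories of height $d$.

\begin{theorem}[{\cite[\S4.3.2]{BDL}}]\label{th:cover}
For each $d\geq1$, there is an even $\E_\infty$ ring $E$, with a unit in degree $2$, such that:
\begin{enumerate}
\item $\Spec E_0$ is faithfully flat over the substack of $\MFG$ of formal groups of height at most $d$ at all primes;
\item $E$ is locally descendable, meaning that $L_E\Sph$ lies in the thick tensor ideal of spectra generated by $E$.
\end{enumerate}
\end{theorem}

Fix an even periodic stack $\X$, and fix such an $E$ with $d\geq\dim X$. Put
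\[q\colon\Y=\X\times\Spec E\longrightarrow\X.\]
By (S4), the underlying classical stack of $\Y$ is $Y=X\times_{\MFG}\Spec E_0$, and $q$ is affine and faithfully flat. The unit in $\pi_2E$ trivializes $\omega$ on $Y$. Note that $Y$ need not be Noetherian.

The next proposition is the mechanism of \cite{BDL}, in the form that we need.

\begin{prop}\label{pr:descent}
If $\Y$ is $0$-affine, then so is $\X$.
\end{prop}

\begin{proof}
For $M\in\QCoh(\X)$, the map $M\to M\otimes L_E\Sph$ becomes an equivalence after tensoring with $E$. It is therefore an equivalence, as $q$ is faithfully flat.

Consider the spectra $W$ for which the functor $M\mapsto\Gamma(\X,M\otimes W)$ preserves colimits. They form a thick tensor ideal. This ideal contains $E$, because $\Gamma(\X,M\otimes E)=\Gamma(\Y,q^*M)$. By \Cref{th:cover} it contains $L_E\Sph$, so $\Gamma(\X,-)$ preserves colimits.

It follows that $\Gamma(\Y,q^*M)\simeq\Gamma(\X,M)\otimes E$. If $\Gamma(\X,M)=0$, then $q^*M=0$ by assumption, and hence $M=0$.
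\end{proof}

From now on, assume (i). The stabilizers of $Y$ are the kernels of the maps $\Aut(x)\to\Aut(\Ghat_x)$, which are trivial by \Cref{pr:representable}. So $Y$ is a quasi-compact and separated algebraic space. Such a space has finite cohomological dimension for quasi-coherent sheaves, and cohomology commutes with direct sums \cite[Cohomology of Algebraic Spaces]{Stacks}. The descent spectral sequence
\begin{equation}\label{eq:dss}
E_2^{a,b}=H^a(Y,\pi_bN)\Longrightarrow\pi_{b-a}\Gamma(\Y,N)
\end{equation}
is thus concentrated in a finite range of $a$, independent of $N\in\QCoh(\Y)$. In particular it converges strongly, and $\Gamma(\Y,-)$ preserves colimits. If $N$ is an $\E_1$ algebra, then \eqref{eq:dss} is multiplicative.

\subsection{Self maps}

It remains to show that $\Gamma(\Y,-)$ is conservative. We use the Leibniz rule twice to lift powers of a function. In the quasi-affine case, an argument of this kind appears in \cite[\S3]{MM}.

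\begin{lemma}\label{lm:powers}
Let $T$ be a quasi-compact and separated algebraic space, and let $s$ be a function on $T$ such that $T_s$ is affine.
\begin{enumerate}
\item For each quasi-coherent sheaf $\mathcal{F}$ and each $a>0$, every class in $H^a(T,\mathcal{F})$ is killed by a power of $s$.
\item If $T\subseteq T'$ is a thickening defined by a nilpotent ideal, then a positive power of $s$ lifts to a function $t$ on $T'$, and $T'_t$ is affine.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), we have $H^a(T,\mathcal{F})[1/s]=H^a(T_s,\mathcal{F})=0$.

For (2), recall that a nilpotent thickening of an affine space is affine. By induction, we may then assume that the ideal $I$ of $T$ in $T'$ has square zero. The boundary map $\partial\colon\Gamma(T,\O_T)\to H^1(T,I)$ is a derivation. So $\partial(s^N)=Ns^{N-1}\partial(s)$, which vanishes for large $N$ by (1).
\end{proof}

\begin{prop}\label{pr:selfmap}
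Let $T\subseteq Y$ be a closed subspace defined by an ideal of finite type, and let $s$ be a function on $T$ such that $T_s$ is affine. Let $K\in\QCoh(\Y)$ be dualizable and zero on $Y\smallsetminus T$, with endomorphism sheaf $\End(K)$. Then there are
\begin{itemize}
\item a nilpotent thickening $T\subseteq T'\subseteq Y$ such that $\O_Y\to\pi_0\End(K)$ factors through $\O_{T'}$,
\item a function $t$ on $T'$ lifting a positive power of $s$, and
\item a map $\sigma\colon K\to K$,
\end{itemize}
such that $\sigma$ and $t$ have the same image in $H^0(Y,\pi_0\End(K))$.
\end{prop}

\begin{proof}
Write $B=\End(K)=K^\vee\otimes K$, and let $J$ be the ideal of $T$. If $a$ is a section of $J$ on an affine chart, then $B[1/a]=0$ there, so $a$ is nilpotent in $\pi_0B$. As $J$ has finite type and $Y$ is quasi-compact, some power $J^e$ maps to zero in $\pi_0B$. Let $T'$ be defined by $J^e$, and choose $t$ by \Cref{lm:powers}(2).

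The sheaf $\pi_*B$ is an algebra over $\O_{T'}$, so $t$ defines a central element of the $E_2$-page of \eqref{eq:dss} for $B$. By \Cref{lm:powers}(1), each class of positive filtration is killed by a power of $t$.

Suppose that a power $t'$ of $t$ survives to the $E_r$-page. It is central there, and $d_r(t')$ has positive filtration. Hence
\[d_r(t'^N)=Nt'^{N-1}d_r(t')=0\]
for large $N$. Only finitely many differentials can be nonzero, so some power of $t$ is a permanent cycle. Replace $t$ by this power, and let $\sigma\in\pi_0\Gamma(\Y,B)$ be a class that it detects.
\end{proof}

\subsection{Sufficiency of the criterion}

\begin{theorem}\label{th:sufficient}
An even periodic stack satisfying \textup{(i)} and \textup{(ii)} is $0$-affine.
\end{theorem}

\begin{proof}
By \Cref{pr:descent} and the discussion following it, it suffices to show that $\Gamma(\Y,-)$ is conservative.

Take $X_i$ and $s_i$ as in \Cref{lm:strata}, and put $Y_i=Y\times_XX_i$. The ideal of $Y_i$ has finite type because $X$ is Noetherian. As $\omega$ is trivial on $Y$, we may regard $s_i$ as a function on $Y_i$. By \Cref{lm:affinepreimage}, $(Y_i)_{s_i}$ is a principal open subspace of an affine space, so it is affine.

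We construct objects $K_i\in\Thick(\O_\Y)$ which vanish on $Y\smallsetminus Y_i$, starting with $K_0=\O_\Y$. Given $K_i$, apply \Cref{pr:selfmap} to $(Y_i,s_i,K_i)$. This yields $Y_i'$, $t_i$ and $\sigma_i$, and we put $K_{i+1}=\cof(\sigma_i)$. The function $t_i$ is invertible on $Y_i'\smallsetminus Y_{i+1}$, so $\sigma_i$ is an equivalence on $Y\smallsetminus Y_{i+1}$. Thus $K_{i+1}$ vanishes there. In particular, $K_m=0$.

Now suppose that $\Gamma(\Y,N)=0$. Then $\Gamma(\Y,N\otimes K_i)=0$ for all $i$, because $K_i\in\Thick(\O_\Y)$. We show that $N\otimes K_i=0$ by descending induction on $i$, the case $i=m$ being clear.

If $N\otimes K_{i+1}=0$, then $\sigma_i$ acts invertibly on $N\otimes K_i$. The sheaves $\pi_b(N\otimes K_i)$ are modules over $\pi_0\End(K_i)$. They are therefore $\O_{Y_i'}$-modules on which $t_i$ acts invertibly, and so they are pushed forward from the affine space $(Y'_i)_{t_i}$. Such a sheaf has no higher cohomology, and it vanishes if its global sections do. By \eqref{eq:dss}, we conclude that $N\otimes K_i=0$.

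The case $i=0$ says that $N=0$.
\end{proof}

\section{From affineness to positivity}\label{sec:necessary}

Throughout this section, $\X$ is a regular even periodic stack. We show that if $\X$ is $0$-affine, then (i) and (ii) hold.

\subsection{Stabilizers}

\begin{prop}\label{pr:necessaryi}
If $\Gamma(\X,-)$ is conservative, then \textup{(i)} holds.
\end{prop}

\begin{proof}
Suppose that $x$ has characteristic zero, and that a nontrivial cyclic subgroup $C\subseteq\Aut(x)$ acts trivially on $\omega_x$. Let $R$ be as in (S3). Then $R_0$ is a regular local $\Q$-algebra containing all roots of unity, and the map $j\colon\Spec R/C\to\X$ is affine.

Quasi-coherent sheaves on $\Spec R/C$ are $C$-equivariant $R$-modules $N$, and $\pi_*\Gamma(N)=(\pi_*N)^C$. For a character $\chi$ of $C$, let $R(\chi)$ be the equivariant module which is free on a generator of weight $\chi$. It exists as a summand of the module induced from the trivial subgroup.

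Choose an eigenbasis of the cotangent space of $R_0$. By averaging, it lifts to a regular system of parameters $x_1,\dots,x_c$ consisting of eigenvectors. Each $x_i$ defines an equivariant map $R(\chi_i)\to R$. Let $K$ be the tensor product of the cofibres of these maps. Then $\pi_*K=\pi_*R/(x_1,\dots,x_c)$. The group $C$ acts trivially on this, since it acts trivially on the residue field and on $\omega_x$.

For $\chi\neq1$, the module $N=K\otimes_RR(\chi)$ is thus nonzero and has $\Gamma(N)=0$. As $j$ is affine, $j_*N$ is a nonzero sheaf on $\X$ with vanishing global sections.
\end{proof}

\subsection{Homology theories at points}

We now construct the substitutes for restriction to a closed substack. They are built from Koszul quotients, as are the residue fields used in \cite{Mat}.

Let $R$ be an even periodic $\E_\infty$ ring with $R_0$ regular local, and let $f_1,\dots,f_c$ be part of a regular system of parameters. The associated \emph{Koszul module} is
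\[K=R/f_1\otimes_R\dots\otimes_RR/f_c,\qquad \pi_*K=\pi_*R/(f_1,\dots,f_c).\]
As $\pi_1(R/f_i)=0$, an $R$-linear self map of $R/f_i$ is determined up to homotopy by the image of $1$. In particular, $f_i$ acts as zero on $R/f_i$. This has two consequences. First, $\pi_*(M\otimes_RK)$ is a $\pi_*K$-module for every $R$-module $M$. Second, the unit $R/f_i\to R/f_i\otimes_RR/f_i$ has a retraction, so there is a product $K\otimes_RK\to K$ sending $1\otimes1$ to $1$.

\begin{lemma}\label{lm:compare}
Let $R\to R'$ be a map of even periodic $\E_\infty$ rings such that $R_0\to R_0'$ is a local map of regular local rings, with residue fields $\kappa\subseteq\kappa'$. Let $K$ and $K'$ be Koszul modules on full regular systems of parameters of $R_0$ and $R_0'$. Then there is a natural $\pi_*K'$-linear isomorphism
\[\pi_*(M\otimes_RK)\otimes_\kappa\kappa'\cong\pi_*(M\otimes_RK'),\qquad M\in\Mod_R,\]
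which is the evident one for $M=R$.
\end{lemma}

\begin{proof}
Each parameter $f_i$ of $R_0$ maps to zero in $\pi_0K'$. So the unit $R\to K'$ extends to an $R$-linear map $R/f_i\to K'$. Multiplying these maps using the product of $K'$ gives an $R$-linear map $K\to K'$ which preserves $1$. This induces the displayed transformation. Both sides are homological functors which preserve direct sums, and they agree on $R$. So they agree on all $R$-modules.
\end{proof}

By a \emph{homology theory} on $\X$ we mean a functor from $\QCoh(\X)$ to graded modules which commutes with shifts and filtered colimits, and takes cofibre sequences to long exact sequences. For a map $\Spec V\to X$, write $V_*$ for the graded ring which has the pullback of $\omega^k$ in degree $2k$ and is zero in odd degrees.

\begin{prop}\label{pr:theories}
Let $\Zt\to X$ be a finite map from a normal integral scheme with function field $F$. Suppose that $\Spec F\to X$ lifts to an affine \'etale cover $U\to X$. Then there is a homology theory $H_F$, valued in graded $F_*$-modules, with $H_F(\O)=F_*$. Moreover, for each point $y\in\Zt$ of codimension one, there are:
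\begin{enumerate}
\item a discrete valuation ring $V_y$ dominating $\O_{\Zt,y}$, with fraction field $F_y$;
\item a homology theory $H_y$, valued in graded $V_{y*}$-modules, with $H_y(\O)=V_{y*}$;
\item an isomorphism of homology theories $H_y\otimes_{V_y}F_y\cong H_F\otimes_FF_y$, linear over $F_{y*}$, which is the evident one on $\O$;
\item a sheaf $M_y$ such that $H_y(M_y)$ has nonzero $V_y$-torsion.
\end{enumerate}
\end{prop}

\begin{proof}
Write $R=\O(U)$ and $R^{(2)}=\O(U\times_XU)$. The scheme $U\times_XU$ is affine because $X$ is separated.

Let $\xi\colon\Spec L\to U$ be a point with values in a field. Let $\mathfrak{p}\subseteq R_0$ be its image, and choose a Koszul module $K$ on a regular system of parameters of $R_{0,\mathfrak{p}}$. We put
\[H_\xi(M)=\pi_*(M(U)\otimes_RK)\otimes_{\kappa(\mathfrak{p})}L.\]
Suppose that two points $\xi,\xi'\colon\Spec L\to U$ become isomorphic in $X$. They then define an $L$-point of $U\times_XU$. The two base changes of $M(U)$ to $R^{(2)}$ are both $M(U\times_XU)$. Applying \Cref{lm:compare} to the two projections, localized at this point, gives an isomorphism
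\begin{equation}\label{eq:twopoints}
H_\xi\cong H_{\xi'}
\end{equation}
which is the evident one on $\O$. Define $H_F=H_\xi$ for the given lift $\xi\colon\Spec F\to U$.

Now fix $y$. The scheme $U\times_X\Zt$ is finite over $U$, and it is \'etale and surjective over $\Zt$. Let $V_y$ be its local ring at a point above $y$. This is a discrete valuation ring. It is a quotient of a localization $R_0[t_1,\dots,t_r]_{\mathfrak{q}}$ of a polynomial ring at a prime. As both rings are regular, the kernel is generated by part $f_1,\dots,f_c$ of a regular system of parameters. The $\E_\infty$ ring
\[R'=(R\otimes\Sigma^\infty_+\mathbf{N}^r)_{\mathfrak{q}}\]
is even periodic with $R'_0=R_0[t_1,\dots,t_r]_{\mathfrak{q}}$. Let $K_y$ be its Koszul module on $f_1,\dots,f_c$, and put
\[H_y(M)=\pi_*(M(U)\otimes_RK_y).\]
This gives (1) and (2).

Extending scalars to $F_y$ amounts to localizing $R'$ at the prime $(f_1,\dots,f_c)$, after which the $f_i$ form a full regular system of parameters. By \Cref{lm:compare}, we obtain $H_y\otimes_{V_y}F_y\cong H_{\xi'}$, where $\xi'$ is the composite $\Spec F_y\to\Spec V_y\to U$. The point $\xi'$ and the composite $\Spec F_y\to\Spec F\to U$ are isomorphic in $X$. So \eqref{eq:twopoints} gives (3).

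The ring $V_y$ is a localization of a finite $R_0$-algebra, so its two primes have different preimages in $R_0$. Hence some $a\in R_0$ maps to a nonzero nonunit of $V_y$. Let $M_y$ be the pushforward of $R/a$ along $\Spec R\to\X$. Then $M_y(U)=R/a\otimes_RR^{(2)}$. The diagonal of $U\times_XU$ is open and closed, so $R/a$ is a summand of the $R$-module $M_y(U)$. Therefore $V_{y*}/a$ is a summand of $H_y(M_y)$, which gives (4).
\end{proof}

\subsection{Necessity of the criterion}

We need an elementary lemma of Ringel \cite[\S1.2]{Rin}, and include its proof.

\begin{lemma}\label{lm:ringel}
Let $\mathcal{S}$ be a class of nonzero objects in an abelian category, such that every map between objects of $\mathcal{S}$ is zero or an isomorphism. Let $\mathcal{U}$ be the class of objects with a finite filtration whose subquotients are isomorphic to objects of $\mathcal{S}$. Then $\mathcal{U}$ is closed under extensions, and under kernels and cokernels of maps between its objects.
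\end{lemma}

\begin{proof}
Closure under extensions is clear. Let $f\colon A\to B$ be a map between objects of $\mathcal{U}$. We induct on the length of a filtration of $A$, with first step $S\subseteq A$. If $f$ vanishes on $S$, apply the inductive hypothesis to $A/S\to B$.

Otherwise, let $B_j$ be the first step of a filtration of $B$ that contains $f(S)$. The map $S\to B_j/B_{j-1}$ is nonzero, so it is an isomorphism. Thus $f$ is injective on $S$, and $B_j=B_{j-1}\oplus f(S)$. It follows that $B/f(S)\in\mathcal{U}$. The map $A/S\to B/f(S)$ has the same kernel and cokernel as $f$, and the inductive hypothesis applies to it.
\end{proof}

\begin{theorem}\label{th:necessaryii}
If the regular even periodic stack $\X$ is $0$-affine, then \textup{(ii)} holds.
\end{theorem}

\begin{proof}
Let $Z\subseteq X$ be an integral closed substack, and fix an affine \'etale cover $U\to X$. By (S2), there is a finite surjection onto $Z$ from an integral scheme. Normalize this scheme in a finite extension $F$ of its function field, chosen large enough that $\Spec F\to X$ lifts to $U$. By excellence, the result $\Zt$ is still finite over $Z$. So \Cref{pr:theories} applies to $\Zt$.

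Let $\Sigma$ be the set of codimension one points of $\Zt$ at which no nonzero global section of any integer power of $\omega$ vanishes. By \Cref{lm:norm}, it suffices to prove that $\Sigma$ is empty.

\emph{Step 1: a nonzero rational section $t$ of $\omega^k$ which is regular at all points of $\Sigma$ is invertible at all points of $\Sigma$.} The section $t$ has poles along finitely many prime divisors, and none of these lies in $\Sigma$. So there is a nonzero global section $s$ of a power of $\omega$ which vanishes along all of them. For large $N$, the section $s^Nt$ has no poles, so it is a global section by normality. By the definition of $\Sigma$, both $s$ and $s^Nt$ are invertible at the points of $\Sigma$. Hence so is $t$.

\emph{Step 2: for $y\in\Sigma$ and $M\in\Thick(\O)$, the $V_y$-module $H_y(M)$ is torsion-free.} Let $\mathcal{A}$ be the category of tuples $(N,(N_y,\varphi_y)_{y\in\Sigma})$. Here $N$ is a graded $F_*$-module, $N_y$ is a graded $V_{y*}$-module, and
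\[\varphi_y\colon N_y\otimes_{V_y}F_y\cong N\otimes_FF_y\]
is an isomorphism of graded $F_{y*}$-modules. Both extensions of scalars are exact. So $\mathcal{A}$ is abelian, with kernels and cokernels computed componentwise. The data of \Cref{pr:theories} assemble into a functor $H\colon\QCoh(\X)\to\mathcal{A}$ which takes cofibre sequences to long exact sequences.

Put $\1=H(\O)$. A map between two shifts of $\1$ is a homogeneous element of $F_*$ which lies in $V_{y*}$ for all $y\in\Sigma$. In other words, it is a rational section of a power of $\omega$ which is regular at all points of $\Sigma$. By Step 1, such a map is zero or an isomorphism.

Let $\mathcal{U}\subseteq\mathcal{A}$ consist of the finite iterated extensions of shifts of $\1$. By \Cref{lm:ringel}, the sheaves $M$ with $H(M)\in\mathcal{U}$ form a thick subcategory of $\QCoh(\X)$. This subcategory contains $\O$, and so it contains $\Thick(\O)$. The $y$-component of an object of $\mathcal{U}$ is an iterated extension of shifts of $V_{y*}$, so it is torsion-free.

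\emph{Step 3.} As $\X$ is $0$-affine, every quasi-coherent sheaf $M$ is a filtered colimit of objects of $\Thick(\O)$. By Step 2, $H_y(M)$ is then torsion-free for all $M$ and all $y\in\Sigma$. If $\Sigma$ contained a point, this would contradict \Cref{pr:theories}(4).
\end{proof}

\begin{proof}[Proof of \Cref{main:criterion}]
Combine \Cref{th:sufficient}, \Cref{pr:necessaryi}, and \Cref{th:necessaryii}.
\end{proof}

\begin{remark}\label{rmk:singular}
Regularity was used only to realize residue fields and discrete valuation rings by Koszul modules, and to compare these realizations. An extension of the necessity statement to singular $X$ along these lines would require a different construction of such modules.
\end{remark}

\section{The converse to the Mathew--Meier theorem}\label{sec:converse}

We now compare the criterion with quasi-affineness over $\MFG$.

\subsection{Proper stacks}

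\begin{proof}[Proof of \Cref{main:proper}]
The implication (2)$\Rightarrow$(1) is the main theorem of \cite{MM}.

(1)$\Rightarrow$(3). Conditions (i) and (ii) hold by \Cref{main:criterion}. Suppose that $C$ is an integral closed curve of constant height $h$ in a closed fibre, of characteristic $p$. Then $v_h$ trivializes $\omega^{p^h-1}$ on $C$. If $s$ is a nonzero section of $\omega^k$ on $C$, then $s^{p^h-1}v_h^{-k}$ is a nonzero global function. As $C$ is integral and proper over a field, this function is a unit. So $C_s=C$ for every such $s$, contradicting (ii).

(3)$\Rightarrow$(2). By (S2), choose a finite surjection $X'\to X$ from a scheme. We claim that $\omega$ is ample on $X'$.

Let $Z$ be an integral closed subscheme of dimension $e>0$ in a closed fibre of $X'$, of characteristic $p$ and generic height $h$. Then $v_h$ is a nonzero section of $\omega^{p^h-1}$ on $Z$. It vanishes somewhere, since otherwise a curve in $Z$ would map onto a curve of constant height in $X$. By induction on $e$, we obtain
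\[(p^h-1)\,(\omega^e\cdot Z)=(\omega^{e-1}\cdot\operatorname{div}v_h)>0.\]
By the Nakai--Moishezon criterion \cite{Kle}, $\omega$ is ample on each closed fibre of $X'$. It is therefore ample on $X'$ \cite[III, Th.4.7.1]{EGA}.

Let $N>0$ be divisible by the orders of all stabilizers of $X$. In a local presentation $[\Spec A/G]$ on which $\omega$ is trivial over $A$, it is given by a class in $H^1(G,A^\times)$, and this class is killed by $|G|$. So $\omega^N$ is trivial \'etale locally on $\Xb$, and it descends to a line bundle on $\Xb$. This line bundle is ample, because $X'\to\Xb$ is a finite surjection of proper algebraic spaces over $\Lambda$. Hence $\Xb$ is covered by affine opens $\Xb_s$, for sections $s$ of powers of $\omega^N$.

Finally, let $\Spec S\to\MFG$ be a map over which $\omega$ is trivial, and put $Y=X\times_{\MFG}\Spec S$. By \Cref{pr:representable}, $Y$ is a quasi-compact algebraic space. By \Cref{lm:affinepreimage}, it is affine over $\Xb$. The sections $s$ pull back to functions on $Y$ whose nonvanishing loci are affine and cover $Y$. So $Y$ is quasi-affine, as required.
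\end{proof}

Chromatic height therefore bounds the size of a proper $0$-affine stack.

\begin{cor}
Let $\X$ be a $0$-affine stack as in \Cref{main:proper}. If a closed fibre of $X$ has dimension $e$, then it contains a point of height at least $e+1$.
\end{cor}

\begin{proof}
Let $Z$ be an integral closed substack of this fibre, of positive dimension and generic height $h\geq1$. By (3), the zero locus of $v_h$ on $Z$ is nonempty. Its components have dimension $\dim Z-1$ and generic height greater than $h$. Now induct on the dimension.
\end{proof}

\subsection{Examples}

\begin{example}
Consider the compactified moduli stack of elliptic curves, with its Goerss--Hopkins--Miller structure sheaf. In characteristic zero its stabilizers are $\mu_2$, $\mu_4$ and $\mu_6$, and they act faithfully on $\omega$. Each closed fibre is an irreducible curve containing both ordinary and supersingular points. \Cref{main:proper} thus recovers the fact, proved in \cite{MM}, that this stack is quasi-affine over $\MFG$ and $0$-affine.
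\end{example}

\begin{nonexample}
On the universal oriented elliptic curve, $\Gamma$ preserves colimits \cite[\S4.4]{BDL}. This stack is not $0$-affine, since $\omega$ is trivial along its geometric fibres over the moduli stack, and so (ii) fails.
\end{nonexample}

Our counterexample is the blow-up of the affine plane at the origin, with one point of the exceptional curve removed.

\begin{proof}[Proof of \Cref{main:example}]
For a monoid $P$ of Laurent monomials in $x$ and $y$, the $\E_\infty$ ring $E[P]=E\otimes\Sigma^\infty_+P$ is even periodic and flat over $E$. Put $t=y/x$, and let $\X$ be obtained by gluing
\[\Spec E[x,t]\qquad\text{and}\qquad\Spec E[x,y^{\pm1}]\]
along their common open subscheme $\Spec E[x^{\pm1},y^{\pm1}]$. The underlying scheme $X$ is open in the blow-up of $\mathbf{A}^2_{E_0}$ along the zero section. So $X$ is smooth and quasi-projective over $E_0$, and $\X$ is a regular even periodic stack on which $\omega$ is trivial.

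The functions $x$ and $y$ are defined on all of $X$, and both $X_x$ and $X_y$ are affine. The complement of their union is the line $D=\Spec E_0[t]$, on which $x=y=0$. An integral closed subscheme of $X$ is therefore either affine, being contained in $D$, or it meets $X_x$ or $X_y$. By \Cref{ex:big}, condition (ii) holds. Condition (i) is automatic for a scheme, so $\X$ is $0$-affine by \Cref{th:sufficient}.

On the other hand, $\Gamma(X,\O_X)=E_0[x,t]\cap E_0[x,y^{\pm1}]=E_0[x,y]$. These functions contract $D$, so $X$ is not quasi-affine. The graph of $X\to\Spec E_0$ is a section of the affine map $X\times_{\MFG}\Spec E_0\to X$, so it is a closed immersion. If $X\to\MFG$ were quasi-affine, then $X$ would be closed in a quasi-affine scheme, which is a contradiction.
\end{proof}

\begin{warn}
The assumption on residue characteristics in \Cref{main:proper} cannot be dropped. Let $X$ be the blow-up of $\mathbf{P}^2_\Q$ at a rational point, with hyperplane class $H$ and exceptional curve $D$. Put $\omega=\O_X(H+D)$, and let $\O=\bigoplus_{k\in\Z}\Sigma^{2k}\omega^k$, viewed as a sheaf of commutative differential graded algebras with zero differential. Then $\omega$ is big on $X$, has degree $-1$ on $D$, and has positive degree on every other curve. So $\X$ is $0$-affine by \Cref{main:criterion}. However, every global section of a nonzero power of $\omega$ vanishes on $D$. Hence the $\mathbf{G}_m$-torsor of $\omega$ is not quasi-affine, and neither is the map $X\to\MFG$. Line bundles of this kind are studied in \cite{IO}.
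\end{warn}

\end{document}
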